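# Minimizing measures on infinite condensers: optimal hypotheses for existence

Claude

*Autonomous unpublished manuscript*

**Abstract.** We replace the hypotheses of Zorii's existence theorem by two weaker ones. For perfect kernels these are necessary and sufficient for solvability in every external field of finite energy. Explicit criteria then cover infinite total charge, accumulating plates, and touching plates of opposite sign. For Riesz kernels we find the exact condition on charges and distances that guarantees a minimizer. We also obtain a solvability criterion with arbitrarily many plates of infinite capacity.

## 1. Setting and known results

### Kernels

Let $X$ be a locally compact Hausdorff space. Let $\kappa:X\times X\to[0,\infty]$ be symmetric, lower semicontinuous (lsc) and positive definite. For kernels with negative values on compact $X$, see Remark 2. Measures are Radon and inner regular. Write
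$$\langle\nu,\sigma\rangle=\iint\kappa\,d\nu\,d\sigma,\qquad U^\nu=\int\kappa(\cdot,y)\,d\nu(y),\qquad \nu(f)=\int f\,d\nu .$$
Let $\mathcal E^+(E)$ consist of the positive measures of finite energy concentrated on $E$. Put $\mathcal E^+=\mathcal E^+(X)$ and $\mathcal E=\mathcal E^+-\mathcal E^+$. Let $\mathcal H$ be the Hilbert completion of $\mathcal E$ modulo null vectors. A Borel set is *polar* if it is null for all $\nu\in\mathcal E^+$. For continuous $g>0$ put
$$C_g(E)=\sup\{\nu(g)^2:\ \nu\in\mathcal E^+(E),\ \|\nu\|\le1\}.$$
Thus $C_1$ is the interior capacity.

Throughout, $\kappa$ is *consistent*: a norm bounded, vaguely convergent net in $\mathcal E^+$ converges weakly in $\mathcal H$ to its vague limit. It is *perfect* if it is also strictly positive definite. We use these facts from Fuglede [1].

* On positive measures, the energy and the maps $\nu\mapsto\nu(f)$, with $f\ge0$ lsc, are vaguely lsc.
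* If $\kappa$ is perfect and $K$ is compact, then $\mathcal E^+(K)$ is norm complete and $C_1(K)<\infty$. There is an equilibrium measure $\theta\in\mathcal E^+(K)$ with $U^\theta\ge1$ on $K$ off a polar set and $U^\theta\le1$ on $\operatorname{supp}\theta$.

Since $\kappa\ge0$,
$$\|\nu\|^2+\|\nu'-\nu\|^2\le\|\nu'\|^2\qquad(0\le\nu\le\nu'\in\mathcal E^+).\tag{1}$$
Hence every $\nu'\in\mathcal E^+$ is the norm limit of its restrictions to compact sets. Likewise, a series of positive measures with sum $\nu'$ converges in norm.

### The problem

A *condenser* consists of closed sets $A_i$, continuous weights $g_i>0$ and charges $a_i>0$, indexed by $I=I^+\sqcup I^-\subset\{1,2,\dots\}$. Put $A^\pm=\bigcup_{i\in I^\pm}A_i$. We assume no disjointness. Instead of local finiteness we assume only
$$\sum_{i:\,A_i\cap K\ne\emptyset}\frac{a_i}{\min_{A_i\cap K}g_i}<\infty\qquad\text{for every compact }K.\tag{2}$$

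Let $\mathcal M$ consist of the families $\mu=(\mu^i)$ of positive measures on the $A_i$ with $\mu^i(g_i)\le a_i$. By Tychonoff's theorem it is compact in the coordinatewise vague topology. By (2), the sums $\mu^\pm=\sum_{i\in I^\pm}\mu^i$ are Radon measures and depend vaguely continuously on $\mu$. Put
$$R\mu=\mu^+-\mu^-,\qquad N(\mu)=\|\mu^++\mu^-\|,\qquad d_i(\mu)=a_i-\mu^i(g_i),$$
$$\mathcal B=\{\mu\in\mathcal M:N(\mu)<\infty\},\qquad \mathcal A=\{\mu\in\mathcal B:d_i(\mu)=0\text{ for all }i\}.$$
Note that $\|R\mu\|\le N(\mu)$. Given $\zeta\in\mathcal H$ and lsc functions $f_i:X\to[0,\infty]$, the problem is to attain
$$w=\inf_{\mathcal A}G,\qquad G(\mu)=\|R\mu-\zeta\|^2+2\sum_i\mu^i(f_i).$$
The source paper [2] treats $\zeta=0$, $f_i=0$.

### Best previous results

Theorems 5.1 and 5.2 of [2] give existence, vague compactness, and convergence under compact exhaustion. They assume $w<\infty$, local finiteness, $A^+\cap A^-=\emptyset$, and the following.

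* **(H1)** Either $I^-=\emptyset$, or both $\sum_{i\in I}a_i/\inf_{A_i}g_i<\infty$ and $\sup_{A^+\times A^-}\kappa<\infty$.
* **(H2)** Each $A_i$ is compact or has finite capacity. On $A_i$, either $g_i$ is bounded, or $g_i^r\le U^\omega$ off a polar set for some $r>1$ and $\omega\in\mathcal E$.

The later literature, which I cite from memory, is as follows.

* Zorii [3] added external fields, under hypotheses of the same kind.
* Zorii [4], still assuming summability and separation, studied plates of infinite capacity through an auxiliary problem. She obtained an exact threshold for the charge when there is one such plate. For later results on a single set, see [5].
* Touching plates were treated for Riesz kernels by changing the problem. Dragnev, Fuglede, Hardin, Saff and Zorii [6] impose upper constraints on the measures. Fuglede and Zorii [7] weaken the notion of energy.

## 2. New results

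We replace (H1) and (H2) by these conditions.

* **(S)** For every $r<\infty$, $N$ is bounded on $\{\mu\in\mathcal A:\|R\mu\|\le r\}$.
* **(P)** For every $i$ there is a compact $K$ with $C_{g_i}(A_i\setminus K)<\infty$.

**Theorem 1 (existence and converse).**

(a) Assume $w<\infty$, (S) and (P). Then the minimizers form a nonempty vaguely compact set. If $(\mu_t)$ is a minimizing net, its vague cluster points are minimizers, and $\|R\mu_t-R\lambda\|\to0$ for every minimizer $\lambda$. This applies to the minimizers for compact subcondensers $\mathbf K\uparrow\mathbf A$.

(b) Let $\kappa$ be perfect, $A^+\cap A^-$ polar, $\mathcal A\neq\emptyset$, and all $f_i=0$. The following are equivalent:

1. A minimizer exists for every $\zeta\in\mathcal H$.
2. $R\mathcal A$ is norm complete.
3. (S) holds and $C_{g_i}(A_i)<\infty$ for all $i$.

For the next result, say that $\kappa$ satisfies *Ugaheri's maximum principle* with constant $h$ if $\sup_XU^\nu\le h\sup_{\operatorname{supp}\nu}U^\nu$ for all nonzero compactly supported $\nu\in\mathcal E^+$. Classical Green kernels are perfect and satisfy it with $h=1$. The Riesz kernels $|x-y|^{-s}$ on $\mathbb R^n$, where $n\ge2$ and $0<s<n$, are perfect and satisfy it with $h=2^s$.

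**Theorem 2 (explicit criteria).** Each of the following implies (S).

(a) $\displaystyle\sum_{i\in I^+,\,j\in I^-}a_ia_j\sup_{x\in A_i,\,y\in A_j}\frac{\kappa(x,y)}{g_i(x)g_j(y)}<\infty$.

(b) The kernel is perfect and satisfies Ugaheri's principle, and
$$T:=\sum_{i,j\in I^+}b_ib_j\min(M_i,M_j)<\infty,$$
where $b_i=a_i/\inf_{A_i}g_i<\infty$ and $M_i=\sup_{A_i\times A^-}\kappa$ for $i\in I^+$.

(c) The kernel is $|x-y|^{-s}$, and for some $c\in(0,1]$,
$$\operatorname{dist}(x,A^-)\ge c\operatorname{dist}(x,Z)\qquad(x\in A^+).$$
Here $Z\ne\emptyset$ is a closed set of Assouad dimension less than $s$. That is, for some $0\le m<s$ and $C$, each set $Z\cap B(x,r')$ can be covered by $C(r'/r)^m$ balls of radius $r$ whenever $0<r\le r'$.

**Theorem 3 (the optimal condition for Riesz kernels).** Let $\kappa=|x-y|^{-s}$ and $g_i=1$, with no external field. Fix positive numbers $a_i,\delta_i$ for $i\in I^+$. Consider all locally finite condensers with plates of finite capacity and $\mathcal A\ne\emptyset$ whose positive plates have charges $a_i$ and satisfy $\operatorname{dist}(A_i,A^-)\ge\delta_i$. All of them have minimizers **if and only if**
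$$\sum_{i,j\in I^+}\frac{a_ia_j}{\max(\delta_i,\delta_j)^s}<\infty.\tag{3}$$
If (3) fails, there is a counterexample with compact plates.

### Comparison with the known theorems

(H1) implies the condition of Theorem 2(a). Also, (H2) implies (P). This is clear for compact plates and bounded weights. In the remaining case $g_i\le1+g_i^r$ gives
$$\nu(g_i)\le\bigl(C_1(A_i)^{1/2}+\|\omega\|\bigr)\|\nu\|\qquad(\nu\in\mathcal E^+(A_i)).$$
So Theorem 1(a) contains the main theorems of [2]. The extension is strict in several ways.

* (P) follows from $g_i\le U^\omega$ alone. Thus $r=1$ is allowed, with no assumption on $C_1(A_i)$.
* Criterion 2(b) places no restriction on the negative charges, and both total charges may be infinite. For example, take the Newtonian kernel in $\mathbb R^3$ and closed balls of radius $4^k$ centred at $(10^k,0,0)$, with alternating signs and unit charges.
* Criterion 2(c) places no restriction on any charge and allows opposite plates to touch, with the ordinary energy and no upper constraint. For example, $A^\pm$ may lie in two closed cones meeting only at their vertex.

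### Plates of infinite capacity

To drop (P), define the *escape cost* of the $i$-th plate:
$$e_i=\sup_{K\text{ compact},\ \varepsilon>0}\ \inf\{\nu(f_i):\nu\in\mathcal E^+(A_i\setminus K),\ \nu(g_i)=1,\ \|\nu\|\le\varepsilon\},$$
with $\inf\emptyset=\infty$. If the plate satisfies the condition in (P), then $e_i=\infty$. If it does not and $f_i=0$, then $e_i=0$. With $\infty\cdot0=0$, put
$$\bar G(\mu)=G(\mu)+2\sum_ie_id_i(\mu),$$
and let $\Lambda$ be the set of minimizers of $\bar G$ on $\mathcal B$.

If $e_i<\infty$, define $\mathcal B_i$ like $\mathcal B$, but with $\mu^i(g_i)<\infty$ in place of $\mu^i(g_i)\le a_i$. Extend $\bar G$ to $\mathcal B_i$ by the same formula and set
$$\Sigma_i=\inf\{\gamma^i(g_i):\gamma\text{ minimizes }\bar G\text{ on }\mathcal B_i\}.$$
This number does not depend on $a_i$, which enters $\bar G$ only through an additive constant. If $e_i=\infty$, set $\Sigma_i=\infty$.

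**Theorem 4.** Assume only $w<\infty$ and (S).

(a) We have $w=\min_{\mathcal B}\bar G$. The set $\Lambda$ is vaguely compact and consists exactly of the vague cluster points of minimizing nets in $\mathcal A$. Moreover,
$$\|R\mu-R\lambda\|^2\le\bar G(\mu)-w\qquad(\mu\in\mathcal B,\ \lambda\in\Lambda).\tag{4}$$

(b) For every $i$, $\inf_{\lambda\in\Lambda}\lambda^i(g_i)=\min(a_i,\Sigma_i)$. Hence the original problem is solvable if
$$a_i\le\Sigma_i\quad\text{for all }i.\tag{5}$$

(c) Let $\kappa$ be perfect and $A^+\cap A^-$ polar. Suppose either that all $A_i\cap A_j$ with $i\ne j$ are polar, or that all $g_i$ coincide and $\sum a_i<\infty$. Then (5) is also necessary.

This extends the threshold of [4] to any number of plates of infinite capacity, of either sign.

**Credit for methods.** The joint use of the vague and Hilbert topologies is due to Fuglede and Zorii, and weighted capacities go back to Fuglede. Freeing a charge in an auxiliary problem is Zorii's idea [4]. The escape cost is in the spirit of P.-L. Lions' concentration-compactness method.

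## 3. Proof of Theorem 4

**Lemma 1.** Fix $i$ and omit it from the notation. Let $(\nu_t)\subset\mathcal E^+(A)$ be norm bounded, with $\nu_t(g)\le a$ and $\nu_t\to\nu$ vaguely. Then
$$\nu(f)+e\,(a-\nu(g))\le\liminf_t\bigl[\nu_t(f)+e\,(a-\nu_t(g))\bigr].$$

*Proof.* We may assume that the right side is finite. Pass to a subnet along which it is a limit, $\nu_t(f)\to p<\infty$, and $\nu_t(g)\to q$. The right side is then $p+e(a-q)$. (If $e=\infty$, then eventually $\nu_t(g)=a$, so $q=a$.) By lower semicontinuity,
$$P:=p-\nu(f)\ge0,\qquad D:=q-\nu(g)\ge0.$$
It suffices to prove $eD\le P$, so assume $D>0$.

Fix a compact $K_0$ and $0<\eta<D$. Consider the convex set
$$\mathcal C=\{\sigma\in\mathcal E^+(A\setminus K_0):\ D-\eta\le\sigma(g)\le a,\ \ \sigma(f)\le P+\eta\}.$$
For each compact $K\supset K_0$ choose $\varphi\in C_c(X)$ with $0\le\varphi\le1$, $\varphi=1$ on $K$, and $\nu(\varphi f)>\nu(f)-\eta$. Since $\varphi g\in C_c(X)$ and $\varphi f$ is lsc,
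$$\lim_t\nu_t((1-\varphi)g)\ge D,\qquad \limsup_t\nu_t((1-\varphi)f)<P+\eta.$$
So $\sigma_K:=(1-\varphi)\nu_t$ lies in $\mathcal C$ for a suitable $t$.

The net $(\sigma_K)$ is norm bounded by (1). It tends vaguely to $0$ because $\sigma_K(K)=0$. By consistency it tends weakly to $0$. By Mazur's theorem, $\mathcal C$ therefore contains measures $\sigma$ of arbitrarily small norm.

Dividing these by $\sigma(g)$ shows that the infimum in the definition of $e$, for $K_0$ and any $\varepsilon$, is at most $(P+\eta)/(D-\eta)$. Since $K_0$ and $\eta$ were arbitrary, $e\le P/D$. ∎

**Lemma 2.** Let $\mu\in\mathcal B$ and $\bar G(\mu)<\infty$. Then there is a net $(\mu_t)\subset\mathcal A$ with $\mu_t\to\mu$ vaguely, $R\mu_t\to R\mu$ in norm, and $\limsup G(\mu_t)\le\bar G(\mu)$. Condition (S) is not needed here.

*Proof.* Fix a compact $K$ and $\varepsilon>0$. If $d_i=d_i(\mu)>0$, then $e_i<\infty$. So there is $\sigma^i\in\mathcal E^+(A_i\setminus K)$ with
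$$\sigma^i(g_i)=d_i,\qquad\|\sigma^i\|\le2^{-i}\varepsilon,\qquad\sigma^i(f_i)\le e_id_i+2^{-i}\varepsilon.$$
If $d_i=0$, put $\sigma^i=0$. Then $\|R\sigma\|\le N(\sigma)\le\varepsilon$ and $\mu+\sigma\in\mathcal A$. Let $K\uparrow X$ and $\varepsilon\downarrow0$. ∎

*Proof of Theorem 4(a).* First, (S) extends from $\mathcal A$ to $\mathcal B$. Fix $\mu_0\in\mathcal A$. For $\mu\in\mathcal B$ put $\tilde\mu^i=\mu^i+a_i^{-1}d_i(\mu)\mu_0^i$. Then
$$\tilde\mu\in\mathcal A,\qquad N(\mu)\le N(\tilde\mu),\qquad \|R\tilde\mu\|\le\|R\mu\|+N(\mu_0).$$

Now take a net $(\mu_t)\subset\mathcal B$ with $\bar G(\mu_t)\le L<\infty$. Then $\|R\mu_t\|$ is bounded, hence so is $N(\mu_t)$. Pass to a subnet converging to some $\mu\in\mathcal M$. Since $\mu_t^\pm\to\mu^\pm$ vaguely with bounded norms, $\mu\in\mathcal B$ and $R\mu_t\to R\mu$ weakly. Therefore
$$\|R\mu-\zeta\|^2\le\liminf_t\|R\mu_t-\zeta\|^2.$$
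Add twice the inequalities of Lemma 1 for finitely many $i$, and then exhaust $I$. All terms are nonnegative, so $\bar G(\mu)\le L$.

Thus the sublevel sets of $\bar G$ are compact, and $\Lambda$ is nonempty and compact. We have $\bar G=G$ on $\mathcal A$, and $\bar G\ge w$ on $\mathcal B$ by Lemma 2. Hence $\min\bar G=w$.

Cluster points of minimizing nets lie in every set $\{\bar G\le w+\varepsilon\}$, hence in $\Lambda$. Lemma 2 gives the converse.

Finally, let $\lambda\in\Lambda$, $\bar G(\mu)<\infty$ and $0<t<1$. Then
$$w\le\bar G((1-t)\lambda+t\mu)=(1-t)w+t\bar G(\mu)-t(1-t)\|R\mu-R\lambda\|^2.$$
Subtract $w$, divide by $t$, and let $t\to0$ to get (4).

*Proof of (b).* The case $e_i=\infty$ is immediate, so let $e_i<\infty$. Suppose $\lambda\in\Lambda$ and $\lambda^i(g_i)<a_i$. For any $\mu\in\mathcal B_i$ we have $(1-t)\lambda+t\mu\in\mathcal B$ for small $t>0$. By convexity, $\lambda$ minimizes $\bar G$ on $\mathcal B_i$, so $\lambda^i(g_i)\ge\Sigma_i$.

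Conversely, every minimizer $\gamma$ on $\mathcal B_i$ with $\gamma^i(g_i)<a_i$ belongs to $\Lambda$. This proves the formula. In particular, (5) is equivalent to $\Lambda\subset\mathcal A$.

*Proof of (c).* By (4), strict positive definiteness, and uniqueness of the Jordan decomposition, all $\lambda\in\Lambda$ have the same $\lambda^+$ and $\lambda^-$. Under the first alternative, $\lambda^i=(\lambda^++\lambda^-)|_{A_i}$, so $\Lambda$ is a singleton. Under the second, with $g$ the common weight,
$$\sum_id_i(\lambda)=\sum_ia_i-(\lambda^++\lambda^-)(g)$$
is constant on $\Lambda$. In either case $\Lambda\cap\mathcal A\ne\emptyset$ forces $\Lambda\subset\mathcal A$. ∎

## 4. Proof of Theorem 1

**(a)** By (P), all $e_i=\infty$, so $\Lambda\subset\mathcal A$. Theorem 4(a) gives everything except the statement on exhaustion.

Let $\mu\in\mathcal A$ with $G(\mu)<\infty$, and let $\varepsilon>0$. Choose compact $K_i\subset A_i$ and $c_i\in[1,1+\varepsilon]$ such that $\hat\mu^i=c_i\mu^i|_{K_i}$ satisfies
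$$\hat\mu^i(g_i)=a_i,\qquad\|\hat\mu^i-\mu^i\|\le2^{-i}\varepsilon.$$
Then $\hat\mu\in\mathcal A$, $\|R\hat\mu-R\mu\|\le\varepsilon$, and $\hat\mu^i(f_i)\le(1+\varepsilon)\mu^i(f_i)$. So the infima for compact subcondensers decrease to $w$.

These subcondensers satisfy (2), (S) and (P). They therefore have minimizers once their infima are finite, and those minimizers form a minimizing net.

**(b)** Part (a) gives 3⇒1. For 1⇒2, take $\zeta$ in the closure of $R\mathcal A$. The infimum is then $0$, so $\zeta\in R\mathcal A$.

Assume 2. Since $\kappa$ is perfect and $A^+\cap A^-$ is polar, the vector $R\mu$ determines $\mu^\pm$, and hence $N(\mu)$.

Suppose (S) fails. Choose $\mu_k\in\mathcal A$, $k\ge1$, with $\|R\mu_k\|$ bounded and $N(\mu_k)\ge4^k$. As $R\mathcal A$ is closed and convex, there are $\mu,\nu_k\in\mathcal A$ with
$$R\mu=\sum_l2^{-l}R\mu_l,\qquad R\nu_k=(1-2^{-k})^{-1}\sum_{l\ne k}2^{-l}R\mu_l.$$
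Then $R\mu=R\bigl(2^{-k}\mu_k+(1-2^{-k})\nu_k\bigr)$. By (1), $N(\mu)\ge2^{-k}N(\mu_k)\ge2^k$ for all $k$. This is impossible, so (S) holds.

Since $f_i=0$, each $e_i$ is $0$ or $\infty$. Put
$$\mathcal B^*=\{\mu\in\mathcal B:\ d_i(\mu)=0\text{ whenever }e_i=\infty\}.$$
Apply Theorem 4(a) with $\zeta=0$ and all signs changed to $+$, in which case (S) is trivial. It gives a minimizer $\lambda$ of $N$ on $\mathcal B^*$.

Return to the original signs. By Lemma 2 and completeness, $R\lambda=R\mu$ for some $\mu\in\mathcal A$. So $\mu$ also minimizes $N$ on $\mathcal B^*$. If some $e_i$ were $0$, replacing $\mu^i\neq0$ by zero would stay in $\mathcal B^*$ and, by (1), strictly decrease $N$.

Hence all $e_i=\infty$, and (P) holds. Compact sets have finite $C_{g_i}$ because $\kappa$ is perfect. Splitting measures between $K$ and its complement gives $C_{g_i}(A_i)<\infty$. ∎

## 5. Proof of Theorem 2

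Let $\mu\in\mathcal A$.

**(a)** The given series bounds $\langle\mu^+,\mu^-\rangle$, and $N(\mu)^2=\|R\mu\|^2+4\langle\mu^+,\mu^-\rangle$.

**(b)** We prove
$$\|\mu^+\|^2\le\|R\mu\|^2+h^2T.\tag{6}$$
This suffices, since $N(\mu)\le2\|\mu^+\|+\|R\mu\|$.

Fix a compact $F\subset A^-$. For $i\in I^+$, let $\beta_i$ be the nearest point to $\mu^i$ in the complete convex cone $\mathcal E^+(F)$. Then
$$\langle\beta_i-\mu^i,\nu\rangle\ge0\quad(\nu\in\mathcal E^+(F)),\qquad\langle\beta_i-\mu^i,\beta_i\rangle=0.\tag{7}$$
Testing with restrictions of $\beta_i$ shows that $U^{\beta_i}=U^{\mu^i}$ holds $\beta_i$-almost everywhere.

On $F$ we have $U^{\mu^i}\le b_iM_i$. So the open set $\{U^{\beta_i}>b_iM_i\}$ is $\beta_i$-null and misses $\operatorname{supp}\beta_i$. The maximum principle gives
$$U^{\beta_i}\le hb_iM_i\quad\text{on }X.$$

Next we bound the mass of $\beta_i$, by an argument known for pseudo-balayage (cf. [4, 5]). Let $K\subset\{U^{\beta_i}=U^{\mu^i}\}$ be compact, with equilibrium measure $\theta$. Then $U^\theta\le h$ on $X$, so
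$$\beta_i(K)\le\langle\beta_i,\theta\rangle=\langle\mu^i,\theta\rangle\le hb_i.$$
By inner regularity, $\beta_i(X)\le hb_i$. Combining the two bounds and using symmetry,
$$\langle\beta_i,\beta_j\rangle\le h^2b_ib_j\min(M_i,M_j).$$

For finite $J\subset I^+$ and $\nu\in\mathcal E^+(F)$, (7) now gives
$$\Bigl\langle\sum_{i\in J}\mu^i,\nu\Bigr\rangle\le\Bigl\langle\sum_{i\in J}\beta_i,\nu\Bigr\rangle\le h\sqrt T\,\|\nu\|.$$
Take $\nu=\mu^-|_F$, and let $J$ and $F$ increase. We obtain $\langle\mu^+,\mu^-\rangle\le h\sqrt T\|\mu^-\|$. Therefore
$$\|R\mu\|^2\ge\|\mu^+\|^2+\|\mu^-\|^2-2h\sqrt T\|\mu^-\|\ge\|\mu^+\|^2-h^2T,$$
which is (6).

**(c)** We prove $\|\mu^+\|\le C\|R\mu\|$, with constants independent of $\mu$. We use the ball decomposition of Fefferman and de la Llave [8].

On the space of open balls $B=B(z,r)$ take the measure $d\tau=c_0r^{-n-s-1}dz\,dr$. By scaling and Euclidean invariance, $c_0$ can be chosen so that $\tau\{B:x,y\in B\}=|x-y|^{-s}$. Fubini's theorem gives
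$$\|\nu\|^2=\int\nu(B)^2\,d\tau\qquad(\nu\in\mathcal E).$$
On balls missing $A^-$ we have $\mu^+(B)=R\mu(B)$. Hence
$$\int_{B\cap A^-=\emptyset}\mu^+(B)^2\,d\tau\le\|R\mu\|^2.\tag{8}$$

The set $Z$ has Hausdorff dimension less than $s$, so it is polar by Frostman's theorem. Thus $\mu^+=\sum_{k\in\mathbb Z}\nu_k$, where $\nu_k$ is the restriction of $\mu^+$ to
$$L_k=\{x\in A^+:2^k\le\operatorname{dist}(x,Z)<2^{k+1}\}.$$
Note that $\operatorname{dist}(L_k,A^-)\ge c2^k$. Tile $\mathbb R^n$ by half-open cubes of diameter $c2^{k-2}$, and let $\mathcal Q_k$ consist of those meeting $L_k$. Put
$$x_k=\Bigl(2^{-ks}\sum_{Q\in\mathcal Q_k}\nu_k(Q)^2\Bigr)^{1/2}.$$

The balls with centre in $Q\in\mathcal Q_k$ and radius in $(c2^{k-2},c2^{k-1})$ contain $Q$ and miss $A^-$. This family has $\tau$-measure equal to a fixed multiple of $2^{-ks}$. The families for different pairs $(k,Q)$ are disjoint. So (8) gives
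$$\sum_kx_k^2\le C\|R\mu\|^2.\tag{9}$$

A ball meeting both $A^-$ and $L_k$ has radius $r\ge c2^{k-1}$. Every cube of $\mathcal Q_k$ lies within distance $3\cdot2^k$ of a point of $Z$. By the covering hypothesis, a ball of radius $r\ge c2^{k-1}$ therefore meets at most $C(r/2^k)^m$ of these cubes. Each cube meets $B(z,r)$ for a set of centres $z$ of volume at most $Cr^n$. For such $r$, Cauchy–Schwarz yields
$$r^{-n-s}\int\nu_k(B(z,r))^2\,dz\le C(2^k/r)^{s-m}x_k^2.$$

Put $\beta=(s-m)/2>0$. Apply Minkowski's inequality in $z$ and then Cauchy–Schwarz in $k$:
$$\begin{aligned}\int_{B\cap A^-\ne\emptyset}\mu^+(B)^2d\tau&\le C\int_0^\infty\Bigl(\sum_{k:\,c2^{k-1}\le r}(2^k/r)^\beta x_k\Bigr)^2\frac{dr}r\\&\le C\sum_kx_k^2\int_{c2^{k-1}}^\infty(2^k/r)^\beta\frac{dr}r\le C\sum_kx_k^2.\end{aligned}$$
Together with (8) and (9), this proves the claim. ∎

## 6. Proof of Theorem 3

If (3) holds, apply Theorem 2(b), with $M_i\le\delta_i^{-s}$, and then Theorem 1(a).

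Suppose (3) fails. We build each plate from one side of a narrow capacitor and a distant ball. The balls make $\mathcal A$ nonempty. A minimizer would have to charge the capacitors so heavily that its positive part had infinite energy.

**Step 1: grouping the charges.** Let $I_k=\{i\in I^+:2^{k-1}<\delta_i\le2^k\}$ and $m_k=\sum_{i\in I_k}a_i$. The series (3) is at most
$$2^s\sum_{k,l}(m_k2^{-ks/2})(m_l2^{-ls/2})\,2^{-s|k-l|/2}\le C\sum_km_k^22^{-ks}.$$
So the last sum is infinite.

Partition each nonempty $I_k$ into finite blocks. If $m_k<\infty$, let one block have charge at least $m_k/2$. If $m_k=\infty$, let every block have charge at least $1$. Enumerate all blocks as $J_p$, $p\ge1$. Put $q_p=\sum_{i\in J_p}a_i$, and $\rho_p=2^k$ when $J_p\subset I_k$. Then
$$\rho_p\ge\delta_i\quad(i\in J_p),\qquad\sum_pq_p^2\rho_p^{-s}=\infty.\tag{10}$$

**Step 2: the capacitors.** Let $V$ be a closed ball of diameter $1$. Consider the disjoint compact sets $V\cap\{\pm\sin jx_1\ge1/2\}$. As $j\to\infty$, their uniform probability densities converge weakly in $L^2(V)$ to the same constant. The operator with the weakly singular kernel $\kappa$ is compact on $L^2(V)$, so the energy of the difference tends to $0$.

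Thus for each $l\ge1$ there are two compact subsets of $V$, at some distance $\gamma_l>0$, carrying probability measures in $\mathcal E^+$ whose difference has energy at most $2^{-l}$.

By (10), split the indices $p$ into consecutive finite groups $\Gamma_l$ with
$$\gamma_l^s\sum_{p\in\Gamma_l}q_p^2\rho_p^{-s}\ge1.$$
For $p\in\Gamma_l$ choose $r_p\ge\rho_p/\gamma_l$ so that the numbers $y_p=q_p^2r_p^{-s}$ satisfy $\sum_{p\in\Gamma_l}y_p=1$. Put $z_p=2^{-l}y_p$. Then
$$\sum_py_p=\infty,\qquad\sum_pz_p=1.$$

Dilate the $l$-th pair of sets by $r_p$. We get compact sets $D_p^\pm$ at distance at least $\rho_p$, whose union $D_p$ has diameter at most $r_p$. They carry measures $\pi_p^\pm\in\mathcal E^+$ of mass $q_p$ with
$$\|\pi_p^+-\pi_p^-\|^2\le z_p.$$

**Step 3: the condenser.** Take closed balls $B_p^\pm$ of diameter $\ell_p$, where $q_p^2\ell_p^{-s}=12z_p$. Call $D_p$, $B_p^+$ and $B_p^-$ the *cells of index $p$*.

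Translate the cells one at a time so that they form a locally finite family, and so that distinct cells $E,E'$ of indices $p,p'$ satisfy
$$\operatorname{dist}(E,E')\ge\max(\rho_p,\rho_{p'}),\qquad\frac{36\,q_pq_{p'}}{\operatorname{dist}(E,E')^s}\le2^{-p-p'}\min(z_p,z_{p'}).$$
Each step imposes only finitely many conditions, so this is possible.

Put $A_i=D_p^+\cup B_p^+$ for $i\in J_p$. (As in [2], plates of the same sign may overlap.) For each $p$ add a negative plate $D_p^-\cup B_p^-$ with charge $q_p$. This condenser is locally finite, has compact plates, and satisfies $\operatorname{dist}(A_i,A^-)\ge\delta_i$.

For $\mu\in\mathcal M$, let $\mu_E$ be the restriction of $R\mu$ to the cell $E$. Its total variation is at most $2q_p$ when $E$ has index $p$. Summing over ordered pairs of distinct cells, at least one of index $p$, we get
$$\sum\langle|\mu_E|,|\mu_{E'}|\rangle\le z_p.\tag{11}$$
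Spreading all charges uniformly over the balls $B_p^\pm$ therefore gives $N(\mu)^2\le C\sum_pz_p<\infty$. Hence $\mathcal A\ne\emptyset$.

**Step 4: there is no minimizer.** Suppose $\lambda\in\mathcal A$ is one. Fix $p$. Replace $\lambda^i$ by $(a_i/q_p)\pi_p^+$ for $i\in J_p$, and replace the $p$-th negative component by $\pi_p^-$. The result lies in $\mathcal A$.

Expand both energies over the cells. The expansions converge absolutely, and the terms not involving index $p$ agree. Minimality, together with (11) for both measures, gives
$$\sum_{E\text{ of index }p}\|\lambda_E\|^2\le\|\pi_p^+-\pi_p^-\|^2+2z_p\le3z_p.$$
In particular $\lambda^+(B_p^+)^2\ell_p^{-s}\le3z_p$, that is, $\lambda^+(B_p^+)\le q_p/2$. So $\lambda^+(D_p)\ge q_p/2$ for every $p$, and
$$\|\lambda^+\|^2\ge\sum_p\lambda^+(D_p)^2r_p^{-s}\ge\tfrac14\sum_py_p=\infty.$$
This contradicts $\lambda\in\mathcal A$. ∎

## 7. Remarks

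**Remark 1 (a question in the source).** Remark 6.2 of [2] asks whether, for a perfect kernel, the cone $\mathcal E(\mathbf A)$ with no bounds on the charges is complete. The answer is no.

If the cone is complete, the series argument of Section 4 applies to it unchanged and gives $N(\mu)\le C\|R\mu\|$. Take the Newtonian kernel in $\mathbb R^3$ and $A^\pm=\{x_3=\pm1\}$. Let $\mu_r^\pm$ be the uniform probability measures on coaxial discs of radius $r$ in these planes. Scaling to unit discs and using monotone convergence gives
$$\|\mu_r^+-\mu_r^-\|/\|\mu_r^+\|\to0\qquad(r\to\infty).$$
So this cone is incomplete. In particular, the assertion about Riesz kernels in that remark needs a bound on the masses or a weaker notion of energy.

**Remark 2 (kernels with negative values).** The source allows these only for compact $X$, where its condensers are finite and compact. Existence and compactness under (S) hold there too. The charges $\mu^i(g_i)$ are then vaguely continuous, so Lemma 1 is unnecessary. The identity
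$$2\|\mu^+\|^2+2\|\mu^-\|^2=N(\mu)^2+\|R\mu\|^2$$
bounds $\|\mu^\pm\|$, and the compactness argument of Section 3 applies directly to $G$ on $\mathcal A$.
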